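\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{On Voisin's theorem on the Chow ring of\\ Hilbert schemes and varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of the main theorem of Voisin's paper \cite{V}.
We work over $\mathbb{C}$, Chow groups have rational coefficients, and
$[\alpha]$ is the cohomology class of a cycle $\alpha$. On a product,
subscripts indicate the factors from which a class is pulled back. The subject
begins with the following result of Beauville and Voisin.

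\begin{theo}[\cite{BV}]\label{bv}
A projective $K3$ surface $S$ has a point $o$ such that $c_2(T_S)=24\,o$ and
every product of two divisors is a multiple of $o$. The diagonal $\Delta$ of
$S$ satisfies $\Delta_{12}D_1=D_1o_2+o_1D_2$ for every divisor $D$, and
$$\Delta_{12}\Delta_{13}=\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1
-o_1o_2-o_1o_3-o_2o_3\quad\text{in }CH(S^3).$$
\end{theo}

The expected analogue in higher dimension was stated by Beauville \cite{B} for
divisors, and by Voisin \cite{V} in the form below.

\begin{conj}\label{conj}
For a projective hyper-K\"ahler manifold $Y$, the cycle class map is injective
on the subalgebra of $CH(Y)$ generated by the divisors and the Chern classes of
$T_Y$.
\end{conj}

Here is the theorem of Voisin that we shall prove.

\begin{theo}\label{main}
1) Let $S$ be a projective $K3$ surface whose transcendental lattice has rank
$b$. If $n\leq 2b+4$, the Hilbert scheme $S^{[n]}$ satisfies Conjecture
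\ref{conj}.

2) The variety of lines $F$ of any smooth cubic fourfold satisfies Conjecture
\ref{conj}.
\end{theo}

In \cite{V}, part 1) is obtained by carrying the recursion of Ellingsrud,
G\"ottsche and Lehn \cite{EGL} through the correspondences of de Cataldo and
Migliorini \cite{dCM}, one for each partition, and then studying the relations
between diagonals in powers of $S$. Yin \cite{Y} later determined all these
relations in cohomology. Fu and Tian \cite{FT} described the ring
$CH(S^{[n]})$ as an orbifold Chow ring and raised the bound on $n$ to
$(b+1)(b+2)$. Maulik and Negu\c{t} \cite{MN} treated the subalgebra generated
by divisors for all $n$, by lifting Lehn's formula to Chow groups and using the
Virasoro algebra.

We use instead Markman's formula for the diagonal \cite{M}. The recursion is
then needed only in its original form, to integrate along $S^{[n]}$, and the
combinatorics comes down to diagonalizing a symmetric matrix. Markman's formula
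has been applied to Chow groups before, see \cite{MZ}, \cite{NOY}, and it
appears together with the recursion in \cite{BFMS}. The point we add is that
each term of the formula is symmetric on each of its two sides, and that one of
the two sides has weight at most $n$. This gives the bound of Fu and Tian at no
extra cost.

In part 2), the difficulty is to compute the cube of a primitive divisor $D$.
The only proof known to us is that of \cite{V}. It uses a rational surface in
$F$, a quadratic equation for the incidence correspondence, Mumford's theorem,
a resolution of Voisin's rational self-map of $F$, and the Bloch--Srinivas
argument. None of these is needed here. Two lines which meet are two sides of a
triangle, and we apply to the third side the elementary relation $cD=0$, where
$c$ is the class of the lines in a hyperplane section. This yields a formula
for multiplication by $D$, from which $D^3$ can be read off. Triangles are a
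familiar tool in the study of $CH(F)$, see \cite{SV}, \cite{Vtri}, and the
self-map used in \cite{V} corresponds to triangles with two equal sides.

Parts 1) and 2) are proved in Sections 1 and 2, which are independent.

\section{Case of the punctual Hilbert schemes}

Let $R(S^k)\subset CH(S^k)$ be the subalgebra generated by the pull-backs of
the divisors, of $o$ and of the diagonal. Let $e$ run through a homogeneous
basis of $R(S)=\Q\oplus CH^1(S)\oplus\Q o$, let $e^\vee$ be the dual basis for
the intersection pairing, and put
\begin{equation}\label{tau}
\tau=\Delta-\sum_e e\times e^\vee\in CH^2(S\times S).
\end{equation}
This is a symmetric projector which kills $R(S)$. As in \cite[Lemma 1.3]{Y},
the relations of Theorem \ref{bv} take the form
$$\tau_{12}o_1=\tau_{12}D_1=0,\qquad \tau_{12}^2=b\,o_1o_2,\qquad
\tau_{12}\tau_{13}=o_1\tau_{23}.$$
Hence $R(S^k)$ is spanned by the monomials in the $D_i$, $o_i$, $\tau_{ij}$ in
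which no index occurs twice, a normal form which goes back to \cite{V}. It has
two consequences. First, the rings $R(S^k)$ are stable under push-forward by
the projections. Second, $\tau^{\otimes k}_*R(S^k)$ is spanned by the classes
$$\tau_m=\prod_{\{i,j\}\in m}\tau_{ij}\in CH^k(S^k),$$
where $m$ is a matching, that is, a partition of $\{1,\ldots,k\}$ into pairs.

Write $M=S^{[n]}$. Let $\Sigma_n\subset M\times S$ be the universal subscheme,
$\mathcal I$ its ideal sheaf, and $\pi:M\times S\to M$ the projection. As
$\Sigma_n$ has codimension $2$, we can write
$$ch(\mathcal O_{\Sigma_n})=\sum_{r\geq1}u_r,\qquad u_r\in CH^{r+1}(M\times S).$$
Let $A_{n,k}\subset CH(M\times S^k)$ be the algebra generated by $R(S^k)$ and
the pull-backs $u_r^{(i)}$ of the $u_r$ by the $k$ projections to $M\times S$.
Let $R(M)$ be the span of the push-forwards to $M$ of all the $A_{n,k}$. It is
a graded subalgebra of $CH(M)$, since the product of classes coming from
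$A_{n,k}$ and $A_{n,k'}$ comes from $A_{n,k+k'}$.

We have $td_S=1+2o$. By Grothendieck--Riemann--Roch, $R(M)$ therefore contains
the Chern classes of the bundles $\pi_*(\mathcal O_{\Sigma_n}\otimes L)$,
$L\in Pic\,S$, whose determinants span $CH^1(M)$ (see \cite[\S5]{EGL}). It also
contains those of $T_M$, because $T_M=2-\pi_!(\mathcal I^\vee\cdot\mathcal I)$
in $K$-theory \cite[Proposition 2.2]{EGL}. Since $b\geq2$, we have
$2b+4<(b+1)(b+2)$, and Theorem \ref{main}, 1) is a special case of the
following statement.

\begin{theo}\label{hilb}
The cycle class map is injective on $R^d(S^{[n]})$ whenever
$$\min(d,\,2n-d)<(b+1)(b+2).$$
In particular, it is injective on $R(S^{[n]})$ for $n<(b+1)(b+2)$.
\end{theo}

For a sequence $a=(a_1,\ldots,a_k)$ of positive integers, let $|a|=\sum a_i$,
and let $\mathfrak S_a\subset\mathfrak S_k$ be the stabilizer of $a$. The
correspondence
$$U_a=u_{a_1}^{(1)}\cdots u_{a_k}^{(k)}\in CH^{|a|+k}(M\times S^k)$$
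is invariant under $\mathfrak S_a$. The proof rests on two propositions.

\begin{prop}\label{push}
For every $a$, we have $U_{a*}R(M)\subset R(S^k)$.
\end{prop}

\begin{prop}\label{gram}
Assume $|a|<(b+1)(b+2)$. Let $\gamma\in CH^k(S^k)$ be an
$\mathfrak S_a$-invariant linear combination of the $\tau_m$. If $[\gamma]=0$,
then $\gamma=0$.
\end{prop}

We first explain how they imply the theorem.

\medskip
{\bf Proof of Theorem \ref{hilb}.} Let $\mathcal I'$, $\mathcal I''$ be the two
pull-backs of $\mathcal I$ to $M\times M\times S$, and let $\pi$ also denote
the projection to $M\times M$. Markman's formula \cite[Theorem 1]{M}, which
holds in the Chow ring (see also \cite{MZ}, \cite{BFMS}), is
$$\Delta_M=c_{2n}\big(-\pi_!(\mathcal I'^{\vee}\cdot\mathcal I'')\big)
\quad\text{in }CH^{2n}(M\times M).$$
So $\Delta_M$ is a polynomial in the homogeneous components of
$$\pi_*\big(ch(\mathcal I'^\vee)\,ch(\mathcal I'')\,td_S\big)
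={}^tch(\mathcal I)\circ\Delta\circ\big(ch(\mathcal I^\vee)\,td_S\big).$$
Substitute for $\Delta$ its expression from (\ref{tau}). The terms
$e\times e^\vee$ give exterior products of elements of $R(M)$. As $\tau_*1=0$
and $\tau o_1=0$, the term $\tau$ gives a linear combination of the classes
${}^tu_s\circ\tau\circ u_r$, which have codimension $r+s$. A product of $k$
such classes has the form ${}^tU_{a'}\circ\tau^{\otimes k}\circ U_a$. Thus
$\Delta_M$ is a sum of terms
\begin{equation}\label{diag}
(\beta\times\beta')\cdot({}^tU_{a'}\circ\tau^{\otimes k}\circ U_a),
\qquad j+j'+|a|+|a'|=2n,
\end{equation}
with $\beta\in R^j(M)$, $\beta'\in R^{j'}(M)$ and $k\geq0$.

Let $\alpha\in R^d(M)$ satisfy $[\alpha]=0$. Then $\alpha=\Delta_{M*}\alpha$ is
the sum of the corresponding classes
$$\beta'\cdot U_{a'}^*\gamma,\qquad\text{where }
\gamma=\tau^{\otimes k}_*U_{a*}(\alpha\beta).$$
We show that each of them vanishes. We have $[\gamma]=0$, and $\gamma$ is a
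combination of the $\tau_m$ by Proposition \ref{push}. Its codimension is
$d+j+|a|+k-2n$, so we may assume that this number equals $k$. With
(\ref{diag}), this gives
$$|a|=2n-d-j\leq 2n-d,\qquad |a'|=d-j'\leq d.$$
If $2n-d<(b+1)(b+2)$, then $\gamma=0$ by Proposition \ref{gram}, because
$\gamma$ is invariant under $\mathfrak S_a$. If $d<(b+1)(b+2)$, the same
proposition shows that the average $\bar\gamma$ of $\gamma$ under
$\mathfrak S_{a'}$ is zero, and $U_{a'}^*\gamma=U_{a'}^*\bar\gamma=0$.
\cqfd

{\bf Proof of Proposition \ref{push}.} A class in $U_{a*}R(M)$ is a sum of
push-forwards to $S^k$ of elements of the algebras $A_{n,k+k'}$. It is
therefore enough to show that, for all $k$, the projection $pr$ to $S^k$ maps
$A_{n,k}$ into $R(S^k)$. This is clear for $n=0$, and we follow the induction
of \cite[\S3]{EGL}.

The nested Hilbert scheme $S^{[n-1,n]}$ is smooth and projective. It has a
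generically finite morphism $\psi$ of degree $n$ to $S^{[n]}$, a morphism
$\sigma=(\phi,\rho)$ to $S^{[n-1]}\times S$, and a divisor class $\lambda$,
such that
\begin{gather}
(\psi,Id)^*ch(\mathcal O_{\Sigma_n})=(\phi,Id)^*ch(\mathcal O_{\Sigma_{n-1}})
+\exp(\lambda)\,(\rho,Id)^*ch(\mathcal O_\Delta),\label{egl1}\\
\sigma_*(\lambda^j)=(-1)^jc_j(\mathcal O_{\Sigma_{n-1}});\label{egl2}
\end{gather}
see \cite[\S1]{EGL}. Note that $ch(\mathcal O_\Delta)=\Delta-2o_1o_2$ lies in
$R(S^2)$. Given $\Phi\in A_{n,k}$, formula (\ref{egl1}) allows us to write, on
$S^{[n-1,n]}\times S^k$,
$$(\psi,Id)^*\Phi=\sum_j\lambda^j\,(\sigma,Id)^*\Phi_j,\qquad
\Phi_j\in A_{n-1,k+1}.$$
Hence $n\,pr_*\Phi$ is the push-forward to $S^k$ of
$\sum_j\sigma_*(\lambda^j)\Phi_j$, which belongs to $A_{n-1,k+1}$ by
(\ref{egl2}). By induction, the image of this class on $S^{k+1}$ lies in
$R(S^{k+1})$. Its image on $S^k$ then lies in $R(S^k)$.
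\cqfd

{\bf Proof of Proposition \ref{gram}.} The case $k=0$ is trivial. Write
$\gamma=\sum\gamma_m\tau_m$. After averaging, the coefficients $\gamma_m$ are
constant on the orbits of $\mathfrak S_a$. Let $x=(x_{rs})$ be a symmetric
matrix of indeterminates, of size $\max a_i$, and put
$$f(x)=\sum_m\gamma_m\prod_{\{i,j\}\in m}x_{a_ia_j}.$$
Two matchings give the same monomial exactly when they are in the same orbit,
so it suffices to prove that $f=0$. If $x_{rs}$ is given the weight $r+s$, then
$f$ is homogeneous of weight $|a|$. For transcendental classes
$w_r\in H^2(S,\mathbb C)$, we have
$$f\big((\langle w_r,w_s\rangle)_{r,s}\big)
=\int_{S^k}[\gamma]\cdot(w_{a_1}\otimes\cdots\otimes w_{a_k})=0.$$
The transcendental classes form a non-degenerate quadratic space of dimension
$b$, so $f$ vanishes on all symmetric matrices of rank $\leq b$.

Suppose that $f\neq0$. Among the non-zero weighted homogeneous polynomials
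which vanish on these matrices, choose one, $g$, of least weight. For $r<s$,
consider the operation which adds $t$ times row $r$ to row $s$, and then $t$
times column $r$ to column $s$. It preserves the rank. In the transform of $g$,
the coefficient of $t^j$, $j>0$, thus vanishes in rank $\leq b$. Its weight is
lower than that of $g$ by $j(s-r)$, so it is zero. Hence $g$ is invariant under
these operations.

A general symmetric matrix can be made diagonal by such operations, so the
restriction of $g$ to diagonal matrices is not zero. This restriction vanishes
whenever at most $b$ entries are non-zero. Each of its monomials therefore
involves at least $b+1$ different variables $x_{rr}$. We get
$|a|\geq 2+4+\cdots+2(b+1)=(b+1)(b+2)$, a contradiction.
\cqfd

The last two paragraphs are the classical highest weight argument. They prove
the part we need of the second fundamental theorem of invariant theory for the
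orthogonal group.

\section{Case of the lines on a cubic fourfold}

Let $i:X\hookrightarrow\PP^5$ be a smooth cubic, $H$ its hyperplane class, and
$F$ its variety of lines. Let $p:P\to F$ be the universal line and $q:P\to X$
the evaluation map. Beauville and Donagi \cite{BD} proved that $F$ is a
hyper-K\"ahler fourfold, deformation equivalent to the Hilbert square of a $K3$
surface, and that $p_*q^*:H^4(X,\Q)\to H^2(F,\Q)$ is bijective.

Let $\mathcal E=p_*q^*\mathcal O_X(1)$, $l=c_1(\mathcal E)$ and
$c=c_2(\mathcal E)$. We omit $p^*$ from the notation. On $P$, the Chern roots
of $\mathcal E$ are $h=q^*H$ and $v=l-h$. From $hv=c$ and $p_*h=1$ we get
\begin{equation}\label{segre}
\begin{gathered}
p_*v=-1,\qquad p_*v^2=-l,\qquad p_*h^2=l,\qquad p_*h^3=l^2-c,\\
p_*h^4=l^3-2lc,\qquad p_*h^5=l^4-3l^2c+c^2.
\end{gathered}
\end{equation}
The normal bundle of $F$ in the Grassmannian is $S^3\mathcal E$, so that in
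$K$-theory
\begin{equation}\label{tangent}
T_F=6\,\mathcal E-\mathcal E\otimes\mathcal E^\vee-S^3\mathcal E.
\end{equation}
In particular the Chern classes of $F$ lie in the algebra $R(F)\subset CH(F)$
generated by $CH^1(F)$ and $c$. Theorem \ref{main}, 2) thus follows from the
next statement.

\begin{theo}\label{fano}
We have $R^3(F)=l^2\cdot CH^1(F)$ and $R^4(F)=\Q\,l^4$, and the cycle class map
is injective on $R(F)$.
\end{theo}

We begin with the relations between $l$ and $c$. They are known (see \cite{V},
\cite{SV}), but can be obtained by a direct computation.

\begin{lemm}\label{lc}
In $CH(F)$ we have $12\,lc=5\,l^3$, $4c^2=l^4$ and $p_*h^4=\frac25\,lc$. In
$CH(X)$ we have $q_*v=6$ and $q_*v^2=9H$.
\end{lemm}

{\bf Proof.} The symplectic form makes $T_F$ self-dual, so $ch_3(T_F)=0$. By
(\ref{tangent}), this class is
$$h^3+v^3-\tfrac16\big((3h)^3+(2h+v)^3+(h+2v)^3+(3v)^3\big)=12\,lc-5\,l^3.$$
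The next two relations follow from (\ref{segre}), as $h^5=q^*H^5=0$. The degree
of $c^2$ is $27$, the number of lines on a cubic surface, so that of $l^2c$ is
$45$. Hence $\deg(vh^4)=\deg(ch^3)=18$ and $\deg(v^2h^3)=\deg(c^2h)=27$. This
gives the last two formulas, because $\deg H^4=3$ and $CH^1(X)=\Q H$.
\cqfd

Let $B$ be a smooth projective variety. We call $Z\in CH(X\times B)$
\emph{primitive} if $i_*Z=0$ in $CH(\PP^5\times B)$, and we then put
$D_Z=p_*q^*Z\in CH(F\times B)$. The factor $B$ is only a parameter and is left
out of the notation for morphisms. When $B$ is a point and $Z\in CH^2(X)$, the
condition means that $\deg(H^2Z)=0$, and we call $D_Z$ a \emph{primitive
divisor}. The computations in the next two lemmas also appear in \cite{V}; we
give them in full.

\begin{lemm}\label{prim}
If $Z\in CH(X\times B)$ is primitive, then
$$HZ=0,\qquad q^*Z=-vD_Z,\qquad cD_Z=0.$$
\end{lemm}

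{\bf Proof.} We have $3HZ=i^*i_*Z=0$. By the projective bundle formula,
$q^*Z=\beta-vD_Z$ for some $\beta\in CH(F\times B)$. Multiplying by $h$ gives
$0=h\beta-cD_Z$, so $\beta=0$ and $cD_Z=0$.
\cqfd

\begin{lemm}\label{square}
The space $CH^1(F)$ is spanned by $l$ and the primitive divisors. For a
primitive divisor $D$, the class $lD^2$ is a multiple of $lc$.
\end{lemm}

{\bf Proof.} By hard Lefschetz, the theorem of Beauville and Donagi, and
Poincar\'e duality, the map $\beta\mapsto p_*q^*q_*(l^2\beta)$ is injective on
$H^2(F,\Q)$. It is therefore bijective on the subspace $CH^1(F)$. So
$p_*q^*:CH^2(X)\to CH^1(F)$ is onto, and the first assertion follows since
$p_*q^*H^2=l$.

If $D=D_Z$, then $p_*q^*(Z^2)=p_*(v^2D^2)=-lD^2$. As $X$ is rationally
connected, the $0$-cycle $Z^2$ is a multiple of $H^4$, and we conclude by Lemma
\ref{lc}.
\cqfd

The essential point is the following.

\begin{prop}\label{cube}
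Let $D$ be a primitive divisor. Then $W=q_*(D^3)\in CH^2(X)$ is primitive, and
$$D^3=-\tfrac16\,l^2D_W\quad\text{in }CH^3(F).$$
\end{prop}

Let us grant this for the moment and finish the proof of the theorem.

\medskip
{\bf Proof of Theorem \ref{fano}.} By Lemma \ref{square} and polarization,
$R^3(F)$ is spanned by the classes $l^3$, $lc$, $l^2D$, $cD$, $lD^2$ and $D^3$,
with $D$ a primitive divisor. The three lemmas and Proposition \ref{cube} show
that they all lie in $l^2\cdot CH^1(F)$. It follows that
$$R^4(F)=\Q c^2+CH^1(F)\cdot R^3(F)\subset\Q c^2+l\cdot R^3(F)
=\Q c^2+l^3\cdot CH^1(F).$$
The right hand side is $\Q\,l^4$, because $4c^2=l^4$ and $5l^3D=12\,lcD=0$. As
$l$ is ample, hard Lefschetz gives injectivity in codimensions $3$ and $4$.

Injectivity is clear in codimensions $0$ and $1$, and in codimension $2$ it is
a matter of cohomology. For a deformation of the Hilbert square of a $K3$
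surface, cup product identifies $S^2H^2$ with $H^4$, and $[c_2]$ with $6/5$
times the tensor dual to the Beauville--Bogomolov form (see \cite{OG}). This
tensor is non-degenerate, while $CH^1(F)\neq H^2(F,\Q)$. So $[c_2(T_F)]$, and
hence $[c]$, lies outside $S^2CH^1(F)$. Thus $S^2CH^1(F)\oplus\Q c$, which maps
onto $R^2(F)$, injects into $H^4(F,\Q)$.
\cqfd

To prove Proposition \ref{cube}, we introduce the classes
\begin{gather*}
\Theta=2h_1(v_1+v_2)+2(v_1+v_2)^2+v_1v_2\in CH^2(P\times P),\\
\Gamma=(p,p)_*\big(\Theta\cdot(q,q)^*\Delta_X\big)\in CH^4(F\times F).
\end{gather*}
As we shall see, on pairs of distinct lines which meet, $\Theta$ is the class
$c$ of the third side of the triangle. Let $\delta:F\to F\times F$ be the
diagonal embedding. We will use the following lemma, which is proved at the
end.

\begin{lemm}\label{triangle}
For every primitive divisor $D$, there is a class $D'\in CH^1(F)$ such that
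$$\Gamma\cdot(D_1+D_2)=\delta_*D'\quad\text{in }CH^5(F\times F).$$
\end{lemm}

{\bf Proof of Proposition \ref{cube}.} Write $D=D_Z$. By Lemmas \ref{square}
and \ref{prim}, $\deg(H^2W)=\deg(lD^3)=0$, so $W$ is primitive. Letting the two
sides of Lemma \ref{triangle} act on $\beta\in CH(F)$, we get
\begin{equation}\label{mult}
D\cdot\Gamma^*\beta+\Gamma^*(D\beta)=D'\beta.
\end{equation}
Since $\Theta=2l_1v_1+(2h_1+5v_1)v_2+2v_2^2$, and $(q,q)^*\Delta_X$ acts as
$q^*q_*$, we have
\begin{equation}\label{action}
\Gamma^*\beta=p_*\Big(2lv\cdot q^*q_*\beta+(2h+5v)\cdot q^*q_*(v\beta)
+2\,q^*q_*(v^2\beta)\Big).
\end{equation}
The values that we need are listed below, where $\mu$ is a rational number.
$$\begin{array}{c|cccc}
\beta&1&D&D^2&D^3\\ \hline
q_*\beta&0&0&\mu H&W\\
q_*(v\beta)&6&0&0&0\\
q_*(v^2\beta)&9H&-6Z&0&0\\ \hline
\Gamma^*\beta&0&-12D&0&2l^2D_W
\end{array}$$
Indeed, $q_*1=0$ for dimension reasons, $q_*D=0$ because
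$\deg(h^4D)=\frac25\deg(lcD)=0$, and $q_*(D^2)$ lies in $CH^1(X)=\Q H$. The
entries $6$ and $9H$ come from Lemma \ref{lc}. The other six values of $q_*$
follow from Lemma \ref{prim}, which gives $HZ=0$ and
$$q_*(v^{j+1}D^{k+1})=-Z\cdot q_*(v^jD^k).$$
By (\ref{action}), the four entries of the bottom row are then the images under
$p_*$ of $30\,l$, $-12\,q^*Z$, $2\mu\,lc$ and $-2lv^2D_W$, as listed.

Taking $\beta=1$ in (\ref{mult}) gives $D'=-12D$. Taking $\beta=D^2$ then gives
$2l^2D_W=-12D^3$.
\cqfd

{\bf Proof of Lemma \ref{triangle}.} For a primitive class
$Z\in CH(X\times B)$, put $D=D_Z$ and
$\Xi(Z)=\Gamma\cdot(D_1+D_2)\in CH(F\times F\times B)$. We want to prove that
\begin{equation}\label{xi}
\Xi(Z)=\delta_*\,pr_{1*}\,\Xi(Z).
\end{equation}
By the localization sequence, this holds if and only if $\Xi(Z)$ vanishes on
$(F\times F\setminus\Delta_F)\times B$. We first prove it for general $X$ and
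arbitrary $B$, and then specialize.

Let $J=(P\times_XP)\setminus\Delta_P$ be the scheme of pairs $(L_1,L_2)$ of
distinct lines of $X$ which meet. Such pairs of lines in $\PP^5$ form a smooth
variety of dimension $13$. In it, $J$ is the zero scheme of the section defined
by the equation of $X$ in the rank $7$ bundle with fibres
$H^0(L_1\cup L_2,\mathcal O(3))$. This bundle is generated by cubic forms, so
for general $X$ the scheme $J$ is smooth of dimension $6$. It then represents
$(q,q)^*\Delta_X$ over $F\times F\setminus\Delta_F$, and it suffices to show
that
\begin{equation}\label{onJ}
\Theta\cdot(D_1+D_2)=0\quad\text{in }CH(J\times B).
\end{equation}
We may also assume that $X$ contains no plane, since planes depend on $9$
parameters and each imposes $10$ conditions on cubics.

Let $\Pi\subset J\times\PP^5$ be the family of the planes spanned by $L_1$ and
$L_2$, and $\mathcal V$ the rank $3$ bundle on $J$ of linear forms on these
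planes. Let $K_j\subset\mathcal V$ be the line subbundle of forms vanishing on
$L_j$. Restriction to $L_1$ identifies $K_2$ with the forms on $L_1$ which
vanish at $L_1\cap L_2$. Thus $c_1(K_2)=v_1$, and likewise $c_1(K_1)=v_2$. The
Chern roots of $\mathcal V$ are $v_1$, $v_2$ and $h_1=h_2$.

The equation of $X$ is a nowhere vanishing section of
$K_1\otimes K_2\otimes\mathcal V\subset S^3\mathcal V$. It makes
$K_3=(K_1\otimes K_2)^{-1}$ a subbundle of $\mathcal V$, which defines the
third line of the plane section. We obtain a morphism $r:J\to F$ with
$r^*\mathcal E=\mathcal V/K_3$. So $r^*c$ is the term of degree $2$ in
$$\frac{(1+h_1)(1+v_1)(1+v_2)}{1-v_1-v_2},$$
that is, $r^*c=\Theta$.

On the other hand, the sum of the three families of lines, as a cycle on
$J\times X$, is $(Id,i)^*\Pi$. Applying this correspondence to $Z$, we find
$$D_1+D_2+r^*D=\Pi^*(i_*Z)=0.$$
Hence $\Theta\cdot(D_1+D_2)=-r^*(cD)$, which is zero by Lemma \ref{prim}. This
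proves (\ref{onJ}), and so (\ref{xi}), for general $X$.

Now take $B=X$ and
$$\mathbf Z=\Delta_X-\frac13\sum_{j=0}^4H^j\times H^{4-j}.$$
This class is primitive, because on $\PP^5\times X$ we have
$i_*\Delta_X=\sum_{j=0}^4H^{j+1}\times H^{4-j}$, while $i_*H^j=3H^{j+1}$. The
construction of $\Xi(\mathbf Z)-\delta_*pr_{1*}\Xi(\mathbf Z)$ can be carried
out over the space of all smooth cubic forms. It gives a cycle on the total
space of the smooth projective family with fibres $F\times F\times X$. We have
shown that this cycle vanishes on the general fibre, so by specialization
\cite[Lemma 3.2]{Vbook} it vanishes on every fibre. Thus (\ref{xi}) holds for
$\mathbf Z$ on every smooth cubic.

Finally, view the two sides of this identity as correspondences from $X$ to
$F\times F$, and apply them to a primitive class $Z\in CH^2(X)$. Since
$\mathbf Z^*Z=Z$, we obtain (\ref{xi}) for $Z$, which is the lemma.
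\cqfd

\end{document}
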